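\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{On the Observability of Toponium Binding in the Diphoton Channel
at Future Hadron Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{toponium, diphoton production, bound states}

\begin{abstract}
An inequality for the Fourier transform of the diphoton mass spectrum near the
$t\bar t$ threshold is derived. As long as light-quark loops dominate the
$gg\to\gamma\gamma$ amplitude, it is obeyed by every attractive exchange
potential that does not bind and violated by every one that does, for any top
width. Leading-order estimates for $|V_{tb}|=1$ indicate that $8$--$21$
ab$^{-1}$ at $100$ TeV separate $\eta_t$ from the Coulomb-enhanced continuum at
$5\sigma$, and that $26$--$65$ ab$^{-1}$ exclude all these non-binding
potentials at $3\sigma$.
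\end{abstract}
\maketitle

The excess of top pairs found at threshold by CMS and ATLAS \cite{CMS,ATLAS}
has the properties expected of pseudoscalar toponium $\eta_t$. However, an
excess does not by itself establish a bound state. An attractive force also
enhances the continuum, and the $t\bar t$ mass resolution is too coarse to
separate the two effects \cite{Nason,Sjostrand,Bai}. Line shapes of particular
interactions have been compared \cite{Llanes}, and in a given model the bound
states can be located as poles at complex energies \cite{Tang}. It is desirable
to have a test which is applied directly to a measured spectrum and does not
require the potential to be known.

Good mass resolution is offered by $\eta_t\to\gamma\gamma$. This decay was
treated in \cite{Cakir} as a peak on an incoherent background, and the reach
found there for $1$ ab$^{-1}$ was $|V_{tb}|\approx0.1$ at $14$ TeV and
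$|V_{tb}|\approx0.4$ at $175$ TeV. We now know that $|V_{tb}|\approx1$, in
which case the main effect is the interference with the light-quark loops
\cite{Dicus,Chway}. The resulting dip and bump were calculated in
\cite{Kawabata}, following \cite{Melnikov}, and matched to the two-loop
amplitude in \cite{Chen}. Template fits of this structure are expected to give
$m_t$ to $0.06$--$0.2$ GeV with $10$ ab$^{-1}$ at $100$ TeV \cite{Kawabata}
and, under ideal conditions, to $0.7$ GeV at the HL-LHC \cite{Kiyo}. These fits
assume the QCD line shape, bound states included. Since unbound top quarks
produce a dip as well, they leave open whether the binding itself is
observable.

In this work we address this question. We express the Fourier transform of the
spectrum through the $t\bar t$ spectral density, and prove that without a bound
state its phase is confined to a fixed sector. We then show that the QCD
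prediction leaves this sector and estimate the luminosity needed to see it.
Fourier coefficients have been used before to fit the mass and width of an
interfering resonance \cite{F2F}, and our proof relies on Martin's treatment of
Yukawa-type potentials \cite{Martin}. To our knowledge, the resulting criterion
for binding is new.

Let $E=m_{\gamma\gamma}-M$, where $M\approx345$ GeV is a fixed reference mass.
As in \cite{Cakir,Kawabata} we require $p_T>0.4\,m_{\gamma\gamma}$, that is
$|\cos\theta|<0.6$. The helicity amplitudes of $gg\to\gamma\gamma$ are
$4\alpha\alpha_s\delta^{ab}\mathcal M$ with
$\mathcal M=\frac{11}{9}M_q+\frac49M_t$. Near threshold the top loop $M_t$ is a
regular term plus $\pm(4\pi^2/m_t^2)G(E+i\Gamma_t)$, where $G$ is the $t\bar t$
Green function at the origin \cite{Fadin,Kawabata}. The upper sign refers to
helicities $--++$ and the lower one to $++++$. Apart from the parity images of
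these two, no amplitude contains $G$. Hence $G$ enters the helicity sum only
through $|\mathcal M_{--++}-\mathcal M_{++++}|^2$, and the number of events per
unit mass is
\begin{equation}
n(E)=b(E)+\kappa\int\frac{dE'}{\sqrt{2\pi}\,\sigma_m}\,
e^{-(E-E')^2/2\sigma_m^2}\,\left|A(E'+i\Gamma_t)\right|^2 , \label{n}
\end{equation}
where $\sigma_m$ is the mass resolution, $b(E)$ collects all smooth
contributions, and
\begin{equation}
A(z)=c+\frac{32\pi^2}{9m_t^2}\,G(z)
=A(-\Lambda)+\int dx\,\rho(x)\left[\frac1{x-z}-\frac1{x+\Lambda}\right].
\label{A}
\end{equation}
Here the real constant $c$ is the angular average of the regular terms, and
$-\Lambda$ is any point below the spectrum. The density $\rho\ge0$ consists of
a term $w_n\delta(x-x_n)$ for each bound state and of a continuum. The
continuum starts at $x_0=2m_t-M$ and grows as $\sqrt x$. The normalization is
\begin{equation}
\kappa=0.6\,L_{int}K\varepsilon\,
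\frac{\alpha^2\alpha_s^2}{32\pi M^3}\,\mathcal L_{gg},\qquad
\mathcal L_{gg}=\frac{M^2}{s}\int_{M^2/s}^1\frac{dx}{x}\,
g(x)\,g\!\left(\frac{M^2}{sx}\right), \label{kappa}
\end{equation}
where $K$ is the QCD enhancement factor and $\varepsilon$ is the efficiency. We
treat $\kappa$ as a constant, since its slow fall with $m_{\gamma\gamma}$ is
known and can be divided out.

Consider the Fourier transform $\hat n(\tau)=\int dE\,e^{iE\tau}n(E)$ at
$\tau>0$. A polynomial $b(E)$ of any degree does not contribute to it. For the
rest, including the term quadratic in $G$, we have the identity
\begin{equation}
\hat n(\tau)=2\pi\kappa\,e^{-\Gamma_t\tau-\sigma_m^2\tau^2/2}F(\tau),\qquad
F(\tau)=-i\int dx\,\rho(x)\,A(x+2i\Gamma_t)\,e^{ix\tau}, \label{F}
\end{equation}
in the sense of distributions. To prove it, take a smooth $h(\tau)$ with
compact support in $\tau>0$. The function $H(E)=\int d\tau\,h(\tau)e^{iE\tau}$
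is entire and falls faster than any power for $\mathrm{Im}\,E\ge0$. In
$\int dE\,H(E)A(E+i\Gamma_t)A(E-i\Gamma_t)$ we insert (\ref{A}) for the last
factor. The square bracket is bounded by
$\mathrm{const}\cdot(\Lambda^2+E^2)/(x+\Lambda)^2$, so the integral over $E$
may be done first, by closing the contour in the upper half plane. There
$A(E+i\Gamma_t)$ is analytic and polynomially bounded, and the only pole is at
$E=x+i\Gamma_t$. The result is
$-2\pi i\int dx\,\rho(x)H(x+i\Gamma_t)A(x+2i\Gamma_t)$. The resolution supplies
the Gaussian factor, and (\ref{F}) follows.

As an example, one level on a constant amplitude, $A=c+w/(x_1-z)$, gives
\begin{equation}
|F|^2=c^2w^2+\frac{w^4}{4\Gamma_t^2}. \label{one}
\end{equation}
The second term is the peak considered in \cite{Cakir}. For $w\approx1.6$ GeV,
an effective $|c|\approx3.5$ (see below) and $\Gamma_t=1.4\,|V_{tb}|^2$ GeV,
the first term takes over at $|V_{tb}|\approx0.4$. At $|V_{tb}|=1$ it is about
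$36$ times larger.

We now define the hypothesis to be tested. By an attractive exchange potential
we mean
\begin{equation}
m_tV(r)=-\int_0^\infty e^{-\mu r}\,dC(\mu),\qquad dC\ge0,\qquad
\int_0^\infty r|V(r)|\,dr<\infty . \label{V}
\end{equation}
This class contains the Yukawa, Hulth\'en and exponential potentials of any
strength and range, and their sums. It includes potentials on the verge of
binding, whose virtual state gives a large enhancement at threshold. Dominance
of the light-quark loops, which make $c$ negative, is expressed by the
assumption
\begin{equation}
-25^\circ\le\arg\left[-A(x_0+iy+2i\Gamma_t)\right]\le0\qquad
\text{for }0\le y\le y_1=60\text{ GeV}. \label{dom}
\end{equation}
The upper limit follows from $\rho\ge0$. The lower one is a restriction. For
the QCD amplitude given below the phase stays above $-22^\circ$, and above
$-18^\circ$ when the bound states are removed.

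Our main result is the following. \emph{If a potential (\ref{V}) has no bound
state and (\ref{dom}) holds, then for all $\tau>0$}
\begin{equation}
\mathrm{Im}\left[e^{i\delta-ix_0\tau}F(\tau)\right]\le
\int_{y_1}^\infty dy\,|W(y)|\,e^{-y\tau},\qquad\delta=70^\circ, \label{main}
\end{equation}
\emph{where $W(y)=-\rho(x_0+iy)A(x_0+iy+2i\Gamma_t)$. If the potential has a
bound state, the left side exceeds a positive constant at arbitrarily large
$\tau$.} For $\tau\ge0.2$ GeV$^{-1}$ and $W$ of the size found in QCD, the
right side is of order $10^{-4}$ GeV or less, while $|F|$ is several GeV. In
practice, therefore, (\ref{main}) says that
$\mathrm{Im}[e^{i\delta-ix_0\tau}\hat n(\tau)]\le0$. This form involves neither
$V$, nor $\kappa$, $\Gamma_t$ or $\sigma_m$.

For the proof we use the standard properties of the Jost function
\cite{Newton}. Let $u(p,r)$ be the solution of $u''=(p^2+m_tV)u$ that behaves
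as $e^{-pr}$ at infinity, and let $f(p)=u(p,0)$. Then $f\to1$ as
$p\to+\infty$, the zeros of $f$ at $p>0$ are the bound states, and the
continuum density in the normalization (\ref{A}) is
\begin{equation}
\rho(x_0+x)=\frac{8}{9}\,\frac{k}{m_t}\,\frac{1}{f(-ik)f(ik)},\qquad
k=\sqrt{m_tx}. \label{jost}
\end{equation}
If there is no bound state, $f>0$ for $p>0$. We first show that $f$ then
continues to the plane cut along $p\le0$, with $\mathrm{Im}f\ge0$ for
$\mathrm{Im}\,p>0$.

Begin with a finite sum $m_tV=-\sum_{j\ge1}C_je^{-j\mu_0r}$, $C_j\ge0$.
Following \cite{Martin}, we substitute
$u=e^{-pr}\sum_{n\ge0}s_n(p)e^{-n\mu_0r}$ with $s_0=1$ and obtain
\begin{equation}
n\mu_0\,(n\mu_0+2p)\,s_n=-\sum_{j=1}^{n}C_j\,s_{n-j}. \label{rec}
\end{equation}
Because the left side grows as $n^2$, the series $f=\sum s_n$ converges to a
meromorphic function with at most simple poles at $p=-N\mu_0/2$,
$N=1,2,\dots$. At such a point $n\mu_0+2p<0$ for $n<N$, so that
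$s_0,\dots,s_{N-1}\ge0$ by induction. The residue of $s_N$ is thus $-B_N$ with
$B_N=\sum_jC_js_{N-j}/(2N\mu_0)\ge0$. The residues of $s_{N+n}$ obey
(\ref{rec}) with $p=+N\mu_0/2$. Consequently the residue of $f$ is
$-B_Nf(N\mu_0/2)\le0$. On the circles $|p|=(2l+1)\mu_0/4$ with integer $l$ one
has $|n\mu_0(n\mu_0+2p)|\ge\mu_0|p|/2$ for all $n\ge1$, as is seen by treating
$n\mu_0\le|p|$ and $n\mu_0>|p|$ separately. Summing the moduli in (\ref{rec})
then gives $f-1=O(1/|p|)$ on these circles, and Cauchy's theorem yields
\begin{equation}
f(p)=1-\sum_{N\ge1}\frac{B_N\,f(N\mu_0/2)}{p+N\mu_0/2}.
\end{equation}
Each term has a non-negative imaginary part for $\mathrm{Im}\,p>0$, as
required.

For a general potential (\ref{V}), round each $\mu$ up to a multiple of $\mu_0$
and discard $\mu>\mu_{\max}$. This gives a finite sum which is weaker than $V$
at every $r$ and hence has no bound state. As $\mu_0\to0$ and
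$\mu_{\max}\to\infty$ it tends to $V$ in the norm $\int r|V|dr$, so the Jost
functions converge for $\mathrm{Re}\,p>0$. They take no negative or zero values
in the cut plane and therefore form a normal family. By Vitali's theorem they
converge in the whole cut plane, and the limit has the stated property.

It follows that $\arg f$ is harmonic in the upper half plane, lies between $0$
and $\pi$, and vanishes on the positive axis. Poisson's formula gives
\begin{equation}
\arg f(p)=\int_0^\infty d\nu\,\xi(\nu)\,\frac{\mathrm{Im}\,p}{|p+\nu|^2},
\qquad0\le\xi\le1,
\end{equation}
where $\xi\equiv1$ would give $\arg p$. Now put $x=iy$ in (\ref{jost}), so that
$k=|k|e^{i\pi/4}$. The phase of the denominator is
$\arg f(|k|e^{3i\pi/4})-\arg f(|k|e^{i\pi/4})$. These two points have equal
imaginary parts, and the first is closer to every point $-\nu$. The difference
of phases is therefore non-negative and is largest for $\xi\equiv1$, when it
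equals $\pi/2$. Thus
\begin{equation}
-45^\circ\le\arg\rho(x_0+iy)\le45^\circ\qquad\text{for all }y>0. \label{sector}
\end{equation}

The same properties of $f$ make $1/f$ a Stieltjes function, which is $O(1/|p|)$
at small $p$ and bounded at large $p$ for $|\arg p|\le3\pi/4$. Hence
$\rho(x_0+x)$ is analytic in the first quadrant of $x$, and is $O(|x|^{-1/2})$
at small and $O(|x|^{1/2})$ at large $x$. After integration with $h(\tau)$ we
may rotate the contour in (\ref{F}) to $x_0+iy$, which gives
\begin{equation}
F(\tau)=-e^{ix_0\tau}\int_0^\infty dy\,W(y)\,e^{-y\tau}. \label{rot}
\end{equation}
By (\ref{dom}) and (\ref{sector}), $-70^\circ\le\arg W\le45^\circ$ for
$y\le y_1$. So $\mathrm{Im}(e^{i\delta}W)\ge0$ in this range, and (\ref{main})
is proved.

Conversely, the bound states of (\ref{V}), finite in number, add to
$e^{-ix_0\tau}F$ the sum $-i\sum_nw_nA(x_n+2i\Gamma_t)e^{i(x_n-x_0)\tau}$. Its
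frequencies are distinct and negative, and its coefficients are non-zero
because $\mathrm{Im}A>0$. Its contribution to the left side of (\ref{main}) is
a non-zero almost periodic function with zero mean. Such a function exceeds a
positive constant on arbitrarily distant intervals of a fixed length. Averaged
over these intervals with a fixed smooth weight, the continuum contribution
tends to zero by the Riemann--Lebesgue lemma. This completes the proof.

It is also useful to test a narrower hypothesis, namely that the spectrum
contains only the Coulomb-enhanced continuum
\begin{equation}
\rho(x_0+x)=\frac{\rho_0}{1-e^{-X}},\qquad
X=\pi a\sqrt{\frac{m_t}{x}},\qquad\rho_0=\frac{8\pi a}{9}, \label{som}
\end{equation}
of a potential $-a/r$ with arbitrary $a>0$. This density is analytic and
polynomially bounded in the first quadrant, so (\ref{rot}) holds. At $x=iy$ one
has $X=q(1-i)$ with $q>0$, and $\tan\arg\rho=\sin q/(e^q-\cos q)$. This ratio
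is at most $1$, since $e^q\ge1+q\ge\cos q+\sin q$. It is negative only for
$q>\pi$, where it exceeds $-e^{-5\pi/4}/[\sqrt2(1-e^{-\pi})]>-\tan1^\circ$.
Thus $-1^\circ\le\arg\rho\le45^\circ$. The same is true of free quarks,
$\rho\propto\sqrt x$, and of single gluon exchange,
$\rho\propto\sqrt x\,(1+X/2)$. For all these continua (\ref{dom}) implies
(\ref{main}) with $\delta=26^\circ$.

Since (\ref{F}) is strongly damped, the practical question is whether QCD
violates the inequality at small enough $\tau$. We use the leading-order
Coulomb Green function in the $\overline{\mathrm{MS}}$ scheme \cite{Beneke},
with energies counted from the start of its continuum:
\begin{equation}
A(z)=c_0+\rho_0\left[\ln\lambda-\frac1{2\lambda}-\psi(1-\lambda)-\gamma_E\right],
\qquad\lambda=\sqrt{-\frac{E_B}{z}}. \label{coul}
\end{equation}
Here $a=\frac43\alpha_s(30\text{ GeV})$ and $E_B=m_ta^2/4$, and the levels have
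$x_n=-E_B/n^2$ and $w_n=2\rho_0E_B/n^3$. With the inputs of \cite{Kiyo},
$m_t=172.5$ GeV, $\Gamma_t=1.4$ GeV and $\alpha_s(30\text{ GeV})=0.142$, we get
$\rho_0=0.529$, $E_B=1.55$ GeV and $w_1=1.63$ GeV. The massless amplitudes
\cite{Bern} are $M_{q,++++}=1$ and
\begin{equation}
M_{q,--++}=-1+\ell\cos\theta-\frac{1+\cos^2\theta}{4}\left(\ell^2+\pi^2\right),
\qquad\ell=\ln\frac{1+\cos\theta}{1-\cos\theta},
\end{equation}
whose average within the cut is $-3.68$. The regular parts of the top loop are
$-1.066$ and $1.574$, respectively \cite{Kawabata}, so that $c=-4.55$.
Subtracting $G$ at the scale $m_t$ gives
$c_0=c+\rho_0(\frac12-\ln a)\approx-3.4$.

All numbers below were obtained by hand from these formulas. Equation
(\ref{coul}) gives $A(x_1+2i\Gamma_t)=-3.48+1.31i$. The excited levels have
total weight $0.33$ GeV, mean position $-0.28$ GeV and
$A(x_n+2i\Gamma_t)\approx-3.65+1.45i$, and we merge them into one term. The
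continuum is given by (\ref{rot}), where at $y=0$, $2$, $5$, $10$ and $20$ GeV
\begin{equation}
W=1.94-0.78i,\quad1.98-0.72i,\quad2.03-0.52i,\quad2.26-0.27i,\quad2.72+0.04i.
\end{equation}
In GeV units, the form $1.92-0.79i+(0.033+0.05i)y$ reproduces the first four
values within $0.07$ and the last, which has little weight, within $0.25$.
Therefore
\begin{equation}
F(\tau)\approx6.08\,e^{i(1.21-1.55\tau)}+1.30\,e^{i(1.19-0.28\tau)}
-\frac{1.92-0.79i}{\tau}-\frac{0.033+0.05i}{\tau^2}. \label{Fnum}
\end{equation}
This function is shown in Table I. For $x_0=0$, the absence of bound states
would confine $\arg F$ between $180^\circ-\delta$ and $225^\circ$. The QCD
phase is below $154^\circ$ throughout the table, and it falls below $110^\circ$
at $\tau\approx0.27$ GeV$^{-1}$. Both inequalities are thus violated within one
toponium lifetime, $1/2\Gamma_t=0.36$ GeV$^{-1}$.

To obtain the statistical significance, we sum over the events the weight
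\begin{equation}
\phi(E)=\int d\tau\,h(\tau)\sin\left[(E-\bar x)\tau+\delta\right],
\end{equation}
where $h\ge0$ is smooth and supported in $0.2\le\tau\le0.8$ GeV$^{-1}$. Any
background made of Fourier components with periods above $32$ GeV drops out.
Suppose that the threshold lies anywhere in
$\bar x\le x_0\le\bar x+1$ GeV. Then the phase of
$e^{i\delta+i(x_0-\bar x)\tau}W$ remains between $0$ and $161^\circ$ for
$y\le y_1$. By (\ref{F}) and (\ref{rot}), the expected sum is non-positive
under every hypothesis without binding covered by the chosen $\delta$, up to
the negligible remainder in (\ref{main}). In QCD it equals
$2\pi\kappa\int d\tau\,h\,e^{-\Gamma_t\tau-\sigma_m^2\tau^2/2}J$, where
$J=\mathrm{Im}[e^{i\delta-i\bar x\tau}F]$. If the total event density is
approximated by its value $n_0$ at threshold, the Poisson variance is
$n_0\int\phi^2dE=\pi n_0\int h^2d\tau$. Letting $h$ approach
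$e^{-\Gamma_t\tau-\sigma_m^2\tau^2/2}\max(J,0)$, we find
\begin{equation}
S^2=\frac{4\pi\kappa^2}{n_0}\,I,\qquad
I=\int_{0.2}^{0.8}d\tau\,e^{-2\Gamma_t\tau-\sigma_m^2\tau^2}
\left[\max(J,0)\right]^2 . \label{S}
\end{equation}
A wider range of thresholds is covered by several intervals of $1$ GeV, and the
smallest $S$ applies. For the $2$ GeV ranges considered here it comes from the
lowest interval.

Binding is defined relative to $2m_t$, so an independent value of the top mass
is needed. It enters through $D=\bar x-x_1$, the distance from the ground state
to the lowest admissible threshold. Calculations beyond the Coulomb
approximation give binding energies of $2.7$ GeV \cite{Bai} and $2.9$ GeV
\cite{Tang}, and we model these corrections by a rigid shift of (\ref{coul}).
Our reference value $D=1.5$ GeV corresponds to a binding energy of $2.5$ GeV
and an error of $\pm1$ GeV in the threshold position, photon energy scale
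included. The leading-order binding energy with the same error gives $D=0.5$
GeV.

For the rates we take $\alpha=1/137$, $\alpha_s(m_t)=0.108$,
$K\varepsilon=0.8$ and $\sigma_m=2.5$ GeV, which corresponds to a photon energy
resolution of $1\%$. At $14$ TeV we adopt $\mathcal L_{gg}=50$. This is on the
low side, since with our wave functions the Born cross section of $4.65$ pb in
\cite{Klein} would require about $70$. At $100$ TeV we multiply it by the ratio
$126/4.65$ of the Born cross sections in \cite{Klein}. Then $\kappa=1.4$ and
$38$ GeV$^{-1}$ per ab$^{-1}$, respectively. The helicity sum
$\sum|\mathcal M|^2$ for five light flavors, averaged within the cut, is $76$,
and the top loop lowers it near threshold. We therefore set
$n_0=76\,\kappa\,(1+1/R)$, where $R$ is the ratio of gluon fusion to all other
diphoton sources. It is estimated in \cite{Kawabata} as $0.05$--$0.1$ at the
LHC and $0.1$--$0.3$ at $100$ TeV.

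The results are collected in Table II. For comparison, the peak term of
(\ref{one}) gives $I=0.19$ GeV even if the background is known exactly, so that
all $\tau>0$ can be used. At $D=1.5$ GeV the test against the Coulomb continuum
needs about ten times less luminosity than this idealized peak search, although
it leaves the smooth background and the normalization free.

In conclusion, within the threshold amplitude (\ref{A}) and under the
assumption (\ref{dom}), the diphoton spectrum decides whether an attractive
exchange force binds the top quarks, for any value of $|V_{tb}|$. For
$|V_{tb}|=1$ and $D=1.5$ GeV, a $100$ TeV collider separates $\eta_t$ from the
Coulomb continuum at $5\sigma$ with $8$--$21$ ab$^{-1}$. Excluding every
non-binding potential of the class (\ref{V}) takes $26$--$65$ ab$^{-1}$ at
$3\sigma$. For $5\sigma$ with $30$ ab$^{-1}$ this stronger test needs a larger
$D$ or a better resolution, and neither test is within reach of the HL-LHC.
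These luminosities are leading-order estimates. They leave out the effects of
real radiation, two-loop hard corrections and relativistic corrections on the
line shape, and those of a finite mass window. Finally, we note that
(\ref{sector}) also applies to an $e^+e^-\to t\bar t$ threshold scan, which
measures $\mathrm{Im}\,G$. Its Fourier transform is proportional to
$ie^{ix_0\tau}\int dy\,\rho(x_0+iy)e^{-y\tau}$. Without a bound state the phase
must then lie within $45^\circ$ of $90^\circ+x_0\tau$, and the assumption
(\ref{dom}) is not needed.

\begin{thebibliography}{99}
\bibitem{CMS} CMS Collaboration, Rept. Prog. Phys. \textbf{88}, 087801 (2025);
arXiv:2608.19546.
\bibitem{ATLAS} ATLAS Collaboration, Rept. Prog. Phys. \textbf{89}, 057801
(2026).
\bibitem{Nason} P. Nason, E. Re and L. Rottoli, JHEP \textbf{10}, 149 (2025);
P. Nason, G. Pelliccioli, E. Re and L. Rottoli, arXiv:2607.09539.
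\bibitem{Sjostrand} T. Sj\"ostrand, V. A. Khoze and C. T. Preuss,
arXiv:2605.19546.
\bibitem{Bai} Y. Bai, T.-K. Chen and Y. Yang, JHEP \textbf{05}, 154 (2026).
\bibitem{Llanes} F. J. Llanes-Estrada, \emph{Ensuring that toponium is glued,
not nailed}, arXiv:2411.19180.
\bibitem{Tang} Z. Tang, O. Fast and R. Rapp, arXiv:2607.14554.
\bibitem{Cakir} O. Cak\i r, R. Ciftci, E. Recepoglu and S. Sultansoy,
arXiv:hep-ph/0312216.
\bibitem{Dicus} D. A. Dicus and S. S. D. Willenbrock, Phys. Rev. D
\textbf{37}, 1801 (1988).
\bibitem{Chway} D. Chway, R. Dermisek, T. H. Jung and H. D. Kim, Phys. Rev.
Lett. \textbf{117}, 061801 (2016).
\bibitem{Kawabata} S. Kawabata and H. Yokoya, Eur. Phys. J. C \textbf{77}, 323
(2017), arXiv:1607.00990.
\bibitem{Melnikov} K. Melnikov, M. Spira and O. I. Yakovlev, Z. Phys. C
\textbf{64}, 401 (1994).
\bibitem{Chen} L. Chen \emph{et al.}, JHEP \textbf{04}, 115 (2020),
arXiv:1911.09314.
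\bibitem{Kiyo} Y. Kiyo, D. Kondo and Y. Sumino, arXiv:2612.44948.
\bibitem{F2F} \emph{F2F, a model-independent method to determine the mass and
width of a particle in the presence of interference}, arXiv:1908.04048.
\bibitem{Martin} A. Martin, Nuovo Cimento \textbf{14}, 403 (1959);
\textbf{19}, 1257 (1961).
\bibitem{Fadin} V. S. Fadin and V. A. Khoze, JETP Lett. \textbf{46}, 525
(1987).
\bibitem{Newton} R. G. Newton, \emph{Scattering Theory of Waves and
Particles}, 2nd ed. (Springer, New York, 1982), Ch. 12.
\bibitem{Beneke} M. Beneke, Y. Kiyo and K. Schuller, JHEP \textbf{07}, 273
(2025), arXiv:1312.4791.
\bibitem{Bern} Z. Bern, A. De Freitas and L. J. Dixon, JHEP \textbf{09}, 037
(2001).
\bibitem{Klein} S. Y. Klein, F. Maltoni, H.-S. Shao, L. Simon and G. Wang,
arXiv:2611.03782.
\end{thebibliography}

\begin{table}[h]
\caption{Modulus and phase of the QCD prediction (\ref{Fnum}).}
\begin{center}
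\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$\tau$ (GeV$^{-1}$) & 0.2 & 0.3 & 0.4 & 0.5 & 0.6 & 0.7 & 0.8\\\hline
$|F|$ (GeV) & 10.6 & 7.6 & 6.2 & 5.5 & 5.1 & 4.9 & 4.7\\
$\arg F$ & $125^\circ$ & $103^\circ$ & $84^\circ$ & $67^\circ$ & $51^\circ$ &
$36^\circ$ & $23^\circ$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[h]
\caption{Expected significance for $|V_{tb}|=1$, with $3$ ab$^{-1}$ at $14$ TeV
and $30$ ab$^{-1}$ at $100$ TeV, and luminosities for $3\sigma$ and $5\sigma$.
Rows with $\delta=26^\circ$ test the free and Coulomb continua. Rows with
$\delta=70^\circ$ also test all non-binding potentials (\ref{V}). The values
$D=0.5$, $1.5$, $2.5$ GeV correspond to $\bar x=-1$, $0$, $1$ GeV.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$\sqrt s$ (TeV) & $R$ & $\delta$ & $D$ (GeV) & $I$ (GeV) & $S$ &
$L_{int}$ (ab$^{-1}$), $3\sigma$ & $L_{int}$ (ab$^{-1}$), $5\sigma$\\\hline
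14 & 0.1 & $26^\circ$ & 1.5 & 2.06 & 0.4 & 210 & 570\\\hline
 & & $26^\circ$ & 0.5 & 1.10 & 4.3 & 14 & 40\\
 & & $26^\circ$ & 1.5 & 2.06 & 5.9 & 7.6 & 21\\
100 & 0.1 & $70^\circ$ & 0.5 & 0.027 & 0.7 & 580 & 1600\\
 & & $70^\circ$ & 1.5 & 0.24 & 2.0 & 65 & 180\\
 & & $70^\circ$ & 2.5 & 0.70 & 3.5 & 22 & 62\\\hline
 & & $26^\circ$ & 0.5 & 1.10 & 6.9 & 5.6 & 16\\
 & & $26^\circ$ & 1.5 & 2.06 & 9.5 & 3.0 & 8.3\\
100 & 0.3 & $70^\circ$ & 0.5 & 0.027 & 1.1 & 230 & 640\\
 & & $70^\circ$ & 1.5 & 0.24 & 3.2 & 26 & 72\\
 & & $70^\circ$ & 2.5 & 0.70 & 5.5 & 8.8 & 25\\\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
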